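\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mult}{\operatorname{mult}}

\title{Optimal $\ell_\infty$ guarantees for linear hashing\\ and an entropic Kakeya inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the entropy loss of linear hashing in the $\ell_\infty$ norm up to an absolute additive constant. Let $S\subset\F_q^n$, let $L:\F_q^n\to\F_q^t$ be a random linear map, and let $0<\tau\le1$. If the average bucket size $|S|/q^t$ is at least $3(q-1)(t+8/\delta)/\tau^2$, then with probability $1-\delta$ every bucket is within a factor $1\pm\tau$ of the average. The same holds for sources of high min-entropy. For all $q,t,\tau$ and all $\delta$ below an absolute constant, the condition is best possible up to a constant factor. This improves the theorem of Dhar and Dvir and its recent strengthening by Lund, in which $t$ and $1/\delta$ are multiplied. For large $\tau$ we prove a quasi-polynomial tail bound on the largest bucket, whose exponent is asymptotically optimal over every fixed field. We also answer, negatively, a question of Kumar and Mon on how the largest bucket depends on $q$. The main tool is an entropy inequality of Kakeya type, proved by counting the zeros of an interpolation determinant.
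\end{abstract}

\section{Introduction}

A linear map $L:\F_q^n\to\F_q^t$ splits a set $S\subset\F_q^n$ into $q^t$ buckets of average size $\mu=|S|/q^t$. The quantity $\log_2\mu$ is called the \emph{entropy loss}, and a basic problem in hashing is to decide how small it can be if a random $L$ is to split $S$ evenly. When evenness is measured in $\ell_1$, the answer is the Leftover Hash Lemma \cite{ILL}: a loss of $2\log_2(1/\eps)$ gives average error $\eps$. That lemma allows a few buckets to be empty or very large.

Dhar and Dvir \cite{DD} proved an $\ell_\infty$ counterpart, in which \emph{every} bucket has size $(1\pm\tau)\mu$ with probability $1-\delta$. Over $\F_2$, for $\tau<1$, their entropy loss is $4\log_2\log_2|S|+O(\log(2/\tau\delta))$. The best bound to date is due to Lund \cite{Lund}, who combined their argument with a Furstenberg estimate of Kumar and Mon \cite{KM}. He showed that $\mu\ge C_q\,t/(\tau^2\delta)$ suffices. This has the right order in $t$ when $q$, $\tau$ and $\delta$ are fixed. We find the right order in all four parameters at once.

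\begin{theorem}[Main theorem (informal)]
Let $0<\tau\le1$ and let $\delta$ be at most a small absolute constant. The entropy loss needed to guarantee, for every source $X$ of a given min-entropy, that a $(1-\delta)$-fraction of the linear maps $L:\F_q^n\to\F_q^t$ make $L(X)$ $\tau q^{-t}$-close to uniform in $\ell_\infty$ is
\[
\log_2 q+\log_2\Big(t+\frac1\delta\Big)+2\log_2\frac1\tau\pm O(1).
\]
The $O(1)$ term is bounded by an absolute constant.
\end{theorem}

Each term has a simple meaning. The cost $t/\tau^2$ is already paid by a truly random function. The cost $1/(\tau^2\delta)$ is what Chebyshev's inequality charges for controlling a \emph{single} bucket. The theorem says that these two costs add. In particular, the failure probability can be lowered from a constant to $1/t$ for $O(1)$ extra bits. The factor $q$ is the price of linearity over a large field, and it must be paid on both costs.

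Our proof, like that of \cite{DD}, goes through the finite field Kakeya problem. We replace lower bounds on the size of Furstenberg sets by an inequality for the entropies of a random affine map, and we obtain the hashing theorem from it in the way one obtains a Chernoff bound.

\paragraph{Paper organization:} Section~\ref{sec-formal} gives the precise statements and compares them with earlier work. Section~\ref{sec-kakeya} translates them into the language of Kakeya and Furstenberg sets. Section~\ref{sec-overview} outlines the argument and states two lemmas. Section~\ref{sec-proofs} proves the first lemma and derives the upper bounds. Section~\ref{sec-poly} proves the second lemma. The matching examples are in Section~\ref{sec-lower}.

\section{Formal statement of our results}\label{sec-formal}

Throughout, $q$ is a prime power, $n,t\ge1$, and $L:\F_q^n\to\F_q^t$ is a uniformly random linear map. Let $f:\F_q^n\to[0,1]$ be a function that is not identically zero. The \emph{load} of the bucket $y\in\F_q^t$ and the average load are
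\[
f_L(y)=\sum_{z:\,Lz=y}f(z),\qquad \mu=q^{-t}\sum_z f(z).
\]
A set corresponds to its indicator function. A source $X$ of min-entropy at least $\log_2K$ corresponds to $f(z)=K\Pr[X=z]$. In that case $\mu=K/q^t$ and $f_L(y)/\mu=q^t\Pr[L(X)=y]$.

\begin{theorem}\label{thm-main}
Let $0<\tau\le1$ and $0<\delta<1$, and suppose that
\[
\mu\ \ge\ \frac{3(q-1)}{\tau^2}\Big(t+\frac8\delta\Big).
\]
Then a $(1-\delta)$-fraction of all linear maps, and of all surjective linear maps, satisfy $|f_L(y)-\mu|<\tau\mu$ for every $y\in\F_q^t$.
\end{theorem}

No relation between $q$, $n$ and $t$ is assumed. The next theorem shows that the hypothesis cannot be weakened by more than a constant factor, even for sets.

\begin{theorem}\label{thm-lower}
There is an absolute constant $c>0$ with the following property. For all $q$ and $t$, all $0<\tau\le1$ and all $0<\delta\le c$, there are $n$ and $S\subset\F_q^n$ with
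\[
\mu=\frac{|S|}{q^t}\ \ge\ \frac{cq}{\tau^2}\Big(t+\frac1\delta\Big)
\]
such that more than a $\delta$-fraction of all linear maps, and of all surjective linear maps, have a bucket whose load differs from $\mu$ by at least $\tau\mu$.
\end{theorem}

Theorem~\ref{thm-main} is the case $s=0$ of a bound that holds for all loads. Let $\Phi(x)=x\ln x-x+1$, with $\Phi(0)=1$, be the Poisson rate function. For an integer $s\ge0$ and $0<\beta\le1$ put
\[
V_s(\beta)=4(s+1)\big(\beta^{-1/(s+1)}-1\big).
\]

\begin{theorem}\label{thm-general}
The following hold for every $f$.
\begin{enumerate}
\item Let $0\le s<t$, $\mu_s=q^s\mu$ and $R\ge\mu_s$. If $\beta=\Pr[\max_y f_L(y)\ge R]$ is positive, then
\[
\mu_s\,\Phi(R/\mu_s)\le(q-1)\big(t-s+V_s(\beta)\big).
\]
\item Let $0\le R\le\mu$. If $\beta=\Pr[\min_y f_L(y)\le R]$ is positive, then $\mu\,\Phi(R/\mu)\le(q-1)(t+V_0(\beta))$.
\item If $R=\E\max_y f_L(y)$, then $\mu\,\Phi(R/\mu)\le(q-1)t$.
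\end{enumerate}
\end{theorem}

\paragraph{Improvements for large $\tau$:} When the threshold $R=(1+\tau)\mu$ is far above the average, we can take $s$ large, and the failure probability decays faster than any power of $R$.

\begin{theorem}\label{thm-tail}
Let $0<\eps<1$. If $\ln(R/\mu)\ge2/\eps$ and $R\ln(R/\mu)\ge4qt/\eps$, then
\[
\Pr\Big[\max_y f_L(y)\ge R\Big]\le\Big(1+\frac{\eps R}{16q}\Big)^{-(1-\eps)\log_q(R/\mu)}.
\]
\end{theorem}

We also settle the classical case of $q^t$ balls in $q^t$ buckets, unless $q$ is exponentially large in $t$.

\begin{theorem}\label{thm-maxload}
There is an absolute constant $C$ such that every $S\subset\F_q^n$ of size $q^t$ has expected maximum load at most $Cqt/\ln(qt)$. If $t\ge C\ln q$, then there are $n$ and a set $S\subset\F_q^n$ of size $q^t$ whose expected maximum load is at least $qt/(C\ln(qt))$.
\end{theorem}

\subsection{Some comments}

\paragraph{Tightness of our results:} For $\tau\le1$, Theorems~\ref{thm-main} and~\ref{thm-lower} leave only a constant factor undetermined. For Theorem~\ref{thm-tail}, Section~\ref{sec-kakeya-example} shows that a hypothesis of the form $R\ln(R/\mu)=\Omega(qt)$ is needed. To test the exponent, let $S$ be a subspace of dimension $d$, and let $R=q^r$ with $\max(0,d-t)\le r\le d$. There are at least $q^{r(d-r)}$ subspaces of $S$ of dimension $r$, and each is the kernel of $L|_S$ with probability at least $q^{-tr}/4$. Hence
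\[
\Pr\Big[\max_y f_L(y)\ge R\Big]\ge\tfrac14\,q^{-r(t-d+r)}=\tfrac14\,R^{-\log_q(R/\mu)}.
\]
So for fixed $q$ and large $R$, the exponent in Theorem~\ref{thm-tail} is optimal up to a factor arbitrarily close to $1$. We do not determine the tail up to a constant factor for large $\tau$, and we do not claim that its dependence on a growing $q$ is optimal.

\paragraph{Prior two-sided bounds:} For $\tau\le1$, Lund \cite[Section 1.3]{Lund} proves that either of the conditions
\[
\mu\ge\frac{32\,q\,2^t}{\tau^2\delta},\qquad\text{or}\qquad
\mu\ge\frac{192\,q^a}{\tau^2\delta}\ \text{ for an integer $a\ge1$ with } q^{a-1}\ge16(t+a),
\]
is sufficient for sets. His results improve those of \cite{DD}, as well as the constant-factor balance proved over $\F_2$ by Jaber, Kumar and Zuckerman \cite{JKZ}. Both conditions require $\mu$ to have order at least $qt/(\tau^2\delta)$, and the second can lose a further factor of almost $q$ by rounding. Theorem~\ref{thm-main} removes both losses. For example, over $\F_2$ with $\tau$ constant and $\delta=1/t$, the entropy loss drops from $2\log_2t+O(1)$ to $\log_2t+O(1)$.

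In the other direction, it was known that order $t$ is necessary for fixed $q$, $\tau$ and $\delta$ \cite{ADMPT,Lund}, and that order $qt$ is necessary for primes $q$ proportional to $t$ \cite{Lund}.

\paragraph{Prior results on the maximum load:} Write $N=q^t$ and let $|S|=N$. Following the work of Alon, Dietzfelbinger, Miltersen, Petrank and Tardos \cite{ADMPT}, the optimal order $\ln N/\ln\ln N$ for the expected maximum load over $\F_2$ was obtained in \cite{JKZ}. There it is also shown that $r$ times this value is exceeded with probability $O(r^{-2})$. Bshouty \cite{Bsh} refined this analysis, found the leading constant, and gave sharp far tails for one prescribed bucket. Theorem~\ref{thm-tail} bounds the tail of the \emph{maximum} by $R^{-(1-\eps)\log_2R}$, for large $N$ and all $R\ge C_\eps\ln N/\ln\ln N$.

For general $q$, Kumar and Mon \cite{KM} bound the expectation by a constant times $\frac{q\ln\ln q}{\ln q}\cdot\frac{\ln N}{\ln\ln N}$ when $q$ is large. They ask whether $O(\sqrt q+\ln N/\ln\ln N)$ is the truth. Theorem~\ref{thm-maxload} improves their upper bound and shows that the answer is no. For $t=q$ the proposed bound is $O(q)$, while the true order is $q^2/\ln q$.

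\paragraph{The case of high min-entropy:} This case was left for future work in \cite{DD}. Doron et al.\ \cite{DLMNRR} treat weighted functions, with a considerably larger entropy loss. In our proof the weights cost nothing.

\section{Connection to prior work on Kakeya and Furstenberg sets}\label{sec-kakeya}

The buckets of a surjective $L$ are the shifts of its kernel, which is a uniformly random subspace of dimension $k=n-t$. Following \cite{DD}, call a $k$-dimensional subspace \emph{$\tau$-shift-balanced} for $S$ if each of its shifts contains $(1\pm\tau)|S|/q^{n-k}$ points of $S$. Call $S$ a \emph{$(k,m,\beta)$-Furstenberg set} if at least a $\beta$-fraction of the $k$-dimensional subspaces have a shift containing at least $m$ points of $S$.

\begin{corollary}\label{cor-kakeya}
Let $1\le k<n$ and $S\subset\F_q^n$.
\begin{enumerate}
\item If $0<\tau\le1$, $0<\delta<1$ and $|S|/q^{n-k}\ge3(q-1)(n-k+8/\delta)/\tau^2$, then a $(1-\delta)$-fraction of the $k$-dimensional subspaces are $\tau$-shift-balanced for $S$.
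\item If $m,\beta>0$ and $S$ is a $(k,m,\beta)$-Furstenberg set, then
\[
|S|\ge q^{n-k}\Big(m-\sqrt{2m(q-1)(n-k+16/\beta)}\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The first part restates Theorem~\ref{thm-main}. For the second we may assume $m\ge\mu$. A random map is surjective with probability more than $1/4$, so the maximum load reaches $m$ with probability at least $\beta/4$. Apply Theorem~\ref{thm-general}(1) with $s=0$, together with $\mu\Phi(m/\mu)\ge(m-\mu)^2/(2m)$.
\end{proof}

For large $q$, the first part lowers the requirement $q^k|S|>q^{n+2+\eta}$ of \cite[Theorem 3.4]{DD} to $q^k|S|>q^{n+1+\eta}$. The second part gives $|S|\ge(1-o(1))\,mq^{n-k}$ once $m$ is much larger than $q(n-k+1/\beta)$. For $\beta=1$, a bound of this kind was proved by Dhar, Dvir and Lund \cite{DDL} for $m$ exponential in the codimension.

\section{Proof overview}\label{sec-overview}

We identify linear maps with matrices, that is, with $t$-tuples of rows from $\Omega=\F_q^n$. Suppose that a $\beta$-fraction of the matrices $A$ have an unbalanced bucket. Choose $b=b(A)$ so that this bucket is $\{z:Az+b=0\}$. We combine three statements.
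\begin{itemize}
\item (Selection statement) The bad matrices carry a distribution in which each row is hard to predict from the previous rows.
\item (Kakeya statement) Under such a distribution, $Az+b$ is nearly uniform for most $z$, however $b$ is chosen.
\item (Bias statement) Since the chosen bucket is unbalanced, the points $z$ in the support of $f$ have $Az+b=0$ too often, or too rarely.
\end{itemize}
The third statement is immediate. To make the first two precise, we use the following measure of predictability.

\begin{definition}
The \emph{energy} of a random tuple $A=(A_1,\dots,A_t)\in\Omega^t$ is $\cE(A)=\sum_{i=1}^t\cE_i(A)$, where
\[
\cE_i(A)=|\Omega|\cdot\E\sum_{v\in\Omega}\Pr[A_i=v\mid A_1,\dots,A_{i-1}]^2 .
\]
\end{definition}

The uniform distribution has energy $t$. For $B\subset\Omega^t$, let $\partial^sB\subset\Omega^{t-s}$ be the set of tuples obtained by deleting $s$ entries from a member of $B$.

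\begin{lemma}[Selection lemma]\label{lem-select}
Let $B\subset\Omega^t$ have density $\beta>0$ and let $0\le s\le t$. There is a random tuple $A$, taking values in $\partial^sB$, with $\cE(A)\le t-s+V_s(\beta)$.
\end{lemma}

For $s=0$ the bound is $t+4(1/\beta-1)$, and this is the source of the sum $t+1/\delta$. Deleting rows merges buckets, so it preserves a heavy bucket. This is how $s>0$ is used.

\begin{lemma}[Kakeya lemma]\label{lem-kakeya}
Let $A\in\F_q^{t\times n}$ and $b\in\F_q^t$ have an arbitrary joint distribution. For all functions $h_z:\F_q^t\to\R$, indexed by $z\in\F_q^n$,
\[
\E\sum_z h_z(Az+b)\ \le\ \sum_z\big(\E_y\,e^{h_z(y)}-1\big)+(q-1)\,\cE(A),
\]
where $y$ is uniform in $\F_q^t$.
\end{lemma}

Optimizing over $h_z$ gives an equivalent statement about Shannon entropy, measured in nats:
\[
\sum_{z\in\F_q^n}\big(t\ln q-H(Az+b)\big)\le(q-1)\,\cE(A).
\]
For $n=1$ and uniform $A$, this is an entropy form of the finite field Kakeya theorem \cite{Dvir}; see \cite{DW,DKSS,GR} for earlier statements of that type. Note that the right side has no explicit dependence on $n$, although the left side has $q^n$ nonnegative terms.

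The proof of Lemma~\ref{lem-kakeya} uses the method of multiplicities \cite{DKSS} over a field of rational functions, as in \cite{KLSS,DD}. We assign to every point a multiplicity close to one large common value. This idea is the method of multiplicity gaps of Kumar and Mon \cite{KM}, and their work is the closest precedent for the lemma. The proof differs in two ways. First, we work with a determinant in place of a single vanishing polynomial. As in the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, the determinant vanishes to high order wherever many interpolation points collide. Second, the interpolation conditions are sampled from the law of $A$ one row at a time, so that their average order is proportional to $\cE(A)$. Over $\F_2$, exponential moments of the loads were controlled by a different argument in \cite{JKZ}.

\section{Proof of the upper bounds}\label{sec-proofs}

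We write $u_+=\max(u,0)$.

\begin{proof}[Proof of Lemma~\ref{lem-select}]
We use induction on $t$, for all $s$ at once. If $s=t$, the empty tuple has energy $0$. Let $s<t$. For $v\in\Omega$, let $B_v=\{u\in\Omega^{t-1}:(v,u)\in B\}$ and let $\beta_v$ be its density. Put
\[
r(v)=\beta_v/\beta,\qquad\kappa=\beta^{-1/(s+1)}\ge1 .
\]
Expectations and variances in this proof are over a uniform $v\in\Omega$, so $\E r=1$.

Suppose first that $r(v)>\kappa$ for some $v$. Then $1\ge\beta_v>\beta^{s/(s+1)}$, which forces $s\ge1$ and $\beta_v^{-1/s}<\kappa$. Hence $V_{s-1}(\beta_v)\le V_s(\beta)$. Since $\partial^{s-1}B_v\subset\partial^sB$, the induction hypothesis for $B_v$ and $s-1$ gives the required tuple.

Now suppose that $r\le\kappa$ everywhere. Define
\[
w=\E(2r-1)_+\ge1,\qquad\phi=(2r-1)_+/w .
\]
Choose the first entry to be $v$ with probability $\phi(v)/|\Omega|$. Given $v$, draw the remaining entries from the distribution on $\partial^sB_v$ supplied by induction. The resulting tuple lies in $\partial^sB$, and
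\begin{align}
\cE(A)&\le\E\phi^2+\E\big[\phi\cdot(t-1-s+V_s(\beta_v))\big]\notag\\
&=t-s+V_s(\beta)+\Var\phi+\E\big[\phi\cdot(V_s(\beta_v)-V_s(\beta))\big].\label{eq-step}
\end{align}
Here and below, a product is read as $0$ where $\phi=0$. The map $r\mapsto(2r-1)_+$ is $2$-Lipschitz, so
\[
\Var\phi\le4\Var(r)/w^2\le4\Var(r)/w .
\]
By concavity of $u\mapsto u^{1/(s+1)}$,
\[
V_s(\beta_v)-V_s(\beta)=4(s+1)\kappa\big(r^{-1/(s+1)}-1\big)\le4\kappa\,(1/r-1).
\]
Checking the cases $r\ge1/2$ and $r<1/2$ separately, we find
\[
(2r-1)_+\Big(\frac1r-1\Big)=(1-r)-\frac{(1-r)^2}{\max(r,1-r)}\le(1-r)-\frac{(1-r)^2}{\kappa}.
\]
So the last term of \eqref{eq-step} is at most $-4\Var(r)/w$, which cancels the bound on $\Var\phi$.
\end{proof}

The rest of this section assumes Lemma~\ref{lem-kakeya}.

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Let $A$ be a random matrix with $t-s$ rows, and let $y(A)$ be one of its buckets. Apply Lemma~\ref{lem-kakeya} with $t-s$ in place of $t$, with $b=-y(A)$, and with $h_z(y)=\lambda f(z)\mathbf 1[y=0]$ for a real number $\lambda$. Since $0\le f\le1$, convexity gives $e^{\lambda f(z)}-1\le f(z)(e^\lambda-1)$. Therefore
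\begin{equation}\label{eq-chernoff}
\lambda\,\E f_A(y(A))-\mu_s(e^\lambda-1)\le(q-1)\,\cE(A).
\end{equation}

For part 1, let $B$ be the set of $t$-row matrices that have a bucket of load at least $R$. Every member of $\partial^sB$ also has such a bucket, because $f\ge0$. Take $A$ from Lemma~\ref{lem-select}, let $y(A)$ be such a bucket, and put $\lambda=\ln(R/\mu_s)\ge0$. The left side of \eqref{eq-chernoff} is then at least $\mu_s\Phi(R/\mu_s)$.

For part 2, argue in the same way with $s=0$, with a bucket of load at most $R$, and with $\lambda=\ln(R/\mu)\le0$. If $R=0$, let $\lambda\to-\infty$.

For part 3, take $s=0$ and $A$ uniform, so that $\cE(A)=t$. Let $y(A)$ be a heaviest bucket and put $\lambda=\ln(R/\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $0<\tau\le1$ we have $\Phi(1\pm\tau)\ge\tau^2/3$. Let $\beta$ be the probability that some load is at least $(1+\tau)\mu$, or the probability that some load is at most $(1-\tau)\mu$. If $\beta>0$, then Theorem~\ref{thm-general} with $s=0$ gives $t+8/\delta\le t+4(1/\beta-1)$. Hence $\beta<\delta/2$ in both cases, and a union bound proves the claim for all linear maps. A map that satisfies the conclusion has no empty bucket, so it is surjective. Conditioning on surjectivity can therefore only increase the success probability.
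\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tail}]
Let $\beta$ be the probability in question. We may assume $\beta>0$, and then $R\le q^t\mu$. Put
\[
\ell=\ln(R/\mu),\qquad\sigma=(1-\eps)\log_q(R/\mu),\qquad s=\lfloor\sigma\rfloor<t .
\]
Then $\ln(R/\mu_s)\ge\eps\ell\ge2$, so $\mu_s\Phi(R/\mu_s)\ge R(\eps\ell-1)\ge\eps R\ell/2$. By hypothesis $(q-1)t\le\eps R\ell/4$. Theorem~\ref{thm-general}(1) now gives $V_s(\beta)\ge\eps R\ell/(4(q-1))$. The function $u\mapsto u(\beta^{-1/u}-1)$ is non-increasing for $u>0$, and $s+1\ge\sigma$. Hence
\[
\beta^{-1/\sigma}-1\ \ge\ \frac{\eps R\ell}{16(q-1)\sigma}\ \ge\ \frac{\eps R\ln q}{16(q-1)}\ \ge\ \frac{\eps R}{16q}.\qedhere
\]
\end{proof}

Finally, for $\mu=1$, Theorem~\ref{thm-general}(3) says that the expected maximum load $R$ satisfies $R\ln R-R\le qt$. This gives the upper bound in Theorem~\ref{thm-maxload}.

\section{Proof of Lemma~\ref{lem-kakeya} using the polynomial method}\label{sec-poly}

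\subsection{Multiplicities and Hasse derivatives}

For $a\in\Z_{\ge0}^t$ write $|a|=\sum_ia_i$ and $y^a=\prod_iy_i^{a_i}$. The \emph{Hasse derivatives} $P^{(j)}$ of a polynomial $P$ are defined by $P(y+u)=\sum_jP^{(j)}(y)u^j$. Expanding $P(y+u+u')$ in two ways gives
\begin{equation}\label{eq-taylor}
P^{(j)}(y+u)=\sum_{c\ge j}\binom cj P^{(c)}(y)\,u^{c-j},
\end{equation}
where $c\ge j$ is meant coordinatewise and $\binom cj=\prod_i\binom{c_i}{j_i}$. For a nonzero polynomial $Q$, the \emph{multiplicity} $\mult(Q,z)$ is the least degree of a monomial of $Q(z+u)$, viewed as a polynomial in $u$. We use one result from the literature.

\begin{lemma}[Schwartz--Zippel with multiplicities \cite{DKSS}]\label{lem-SZ}
Every nonzero $Q\in\F_q[x_1,\dots,x_n]$ satisfies $\sum_{z\in\F_q^n}\mult(Q,z)\le q^{n-1}\deg Q$.
\end{lemma}

\subsection{The interpolation matrix and its determinant}

Let $d$ be a positive integer, let $\Delta=\{a\in\Z_{\ge0}^t:|a|\le d\}$, and let $N=|\Delta|=\binom{d+t}{t}$. Suppose we are given a vector $v(a_1,\dots,a_i)\in\F_q^n$ for each nonempty prefix $(a_1,\dots,a_i)$ of an element of $\Delta$. Suppose we are also given a vector $b_a\in\F_q^t$ for each $a\in\Delta$.

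For $a\in\Delta$, let $A_a$ be the $t\times n$ matrix whose $i$th row is $v(a_1,\dots,a_i)$. Define $j(a)\in\Z_{\ge0}^t$ by counting repetitions:
\[
j_i(a)=\#\{u:\ 0\le u<a_i,\ \ v(a_1,\dots,a_{i-1},u)=v(a_1,\dots,a_{i-1},a_i)\}.
\]
Let $x=(x_1,\dots,x_n)$ be formal variables. Let $M$ be the $N\times N$ matrix over $\F_q[x]$ whose entry in row $a\in\Delta$ and column $e\in\Delta$ is the $j(a)$th Hasse derivative of $y^e$, evaluated at $y=A_ax+b_a$. Put $Q=\det M$.

\begin{claim}\label{cla-nonzero}
$Q$ is a nonzero polynomial of degree $\sum_{a\in\Delta}(|a|-|j(a)|)$.
\end{claim}

\begin{proof}
The $(a,e)$ entry is $\binom{e}{j(a)}(A_ax+b_a)^{e-j(a)}$ if $e\ge j(a)$, and is $0$ otherwise. So the degree of $Q$ is at most the stated number. The homogeneous part of $Q$ of that degree is the determinant obtained by setting every $b_a$ to $0$. It therefore suffices to show that $Q\ne0$ when all $b_a=0$.

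We work over the field $\F_q(x)$ and pass to a Newton basis. For $e\in\Delta$ let
\[
P_e(y)=\prod_{i=1}^tP_{e,i}(y_i),\qquad
P_{e,i}(y_i)=\prod_{u=0}^{e_i-1}\big(y_i-v(e_1,\dots,e_{i-1},u)\cdot x\big).
\]
Each $P_e$ equals $y^e$ plus terms of lower degree in $y$. Replacing $y^e$ by $P_e$ in every column is thus a unitriangular column operation, and it does not change the determinant. The new $(a,e)$ entry is
\[
\prod_{i=1}^tP_{e,i}^{(j_i(a))}\big(v(a_1,\dots,a_i)\cdot x\big).
\]
Suppose that $a$ precedes $e$ lexicographically, and let $i$ be the first coordinate in which they differ. Since $a_i<e_i$, the element $v(a_1,\dots,a_i)\cdot x$ is a root of $P_{e,i}$ of multiplicity at least $j_i(a)+1$. So the entry is $0$. If $a=e$, then for every $i$ this multiplicity is exactly $j_i(a)$, because distinct vectors give distinct linear forms in $x$. So the entry is nonzero. The new matrix is triangular with nonzero diagonal.
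\end{proof}

\begin{claim}\label{cla-mult}
For every $z\in\F_q^n$ and every function $m:\F_q^t\to\R$,
\[
\mult(Q,z)\ \ge\ \sum_{a\in\Delta}\big(m(A_az+b_a)-|j(a)|\big)-\sum_{y\in\F_q^t}\ \sum_{c\in\Z_{\ge0}^t}\big(m(y)-|c|\big)_+ .
\]
\end{claim}

\begin{proof}
Write $y_a=A_az+b_a\in\F_q^t$, so that $A_ax+b_a=y_a+A_a(x-z)$. For $y\in\F_q^t$ and $c\in\Delta$, let $\xi(y,c)\in\F_q^\Delta$ be the vector of the $c$th Hasse derivatives at $y$ of the monomials of degree at most $d$. By \eqref{eq-taylor}, row $a$ of $M$ equals
\[
\sum_{c\in\Delta,\ c\ge j(a)}\binom{c}{j(a)}\big(A_a(x-z)\big)^{c-j(a)}\,\xi(y_a,c).
\]
Expand the determinant by multilinearity in the rows. A term of the expansion is specified by choosing one index $c_a$ for each $a$. It is homogeneous in $x-z$, of degree $\sum_a(|c_a|-|j(a)|)$. It vanishes unless the pairs $(y_a,c_a)$ are all distinct, since otherwise two of the rows $\xi(y_a,c_a)$ coincide. When the pairs are distinct,
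\[
\sum_a\big(m(y_a)-|c_a|\big)\le\sum_y\sum_c\big(m(y)-|c|\big)_+ .
\]
Hence the degree of every nonzero term is at least the stated bound.
\end{proof}

\subsection{Proving the Kakeya lemma}

We will let $d\to\infty$. The constants in $O(\cdot)$ may depend on $q,n,t$ and the functions $h_z$, but not on $d$ or on the vectors $v(\cdot)$ and $b_a$. Put
\[
\theta=\frac{d}{q(t+1)},\qquad
J=\frac1N\sum_a|j(a)|,\qquad
\bar h_z=\frac1N\sum_ah_z(A_az+b_a).
\]
By symmetry among $a_1,\dots,a_t$ and $d-|a|$, the average of each $a_i$ over $\Delta$ is $d/(t+1)=q\theta$. Claim~\ref{cla-nonzero} thus gives
\begin{equation}\label{eq-deg}
\frac1N\deg Q=q\theta t-J .
\end{equation}

Apply Claim~\ref{cla-mult} with
\[
m(y)=\theta\big(t+1+h_z(y)\big)=\frac dq\Big(1+\frac{h_z(y)}{t+1}\Big).
\]
We have $N=d^t/t!+O(d^{t-1})$. For a real number $m=O(d)$ we also have $\sum_c(m-|c|)_+=m_+^{t+1}/(t+1)!+O(d^t)$. Consequently
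\[
\frac1N\sum_y\sum_c\big(m(y)-|c|\big)_+
=\theta\,\E_y\Big(1+\frac{h_z(y)}{t+1}\Big)_+^{t+1}+O(1)
\le\theta\,\E_ye^{h_z(y)}+O(1),
\]
and so
\begin{equation}\label{eq-mult}
\frac1N\mult(Q,z)\ge\theta t+\theta\big(\bar h_z+1-\E_ye^{h_z(y)}\big)-J-O(1).
\end{equation}
Sum \eqref{eq-mult} over $z\in\F_q^n$, and apply Lemma~\ref{lem-SZ} and \eqref{eq-deg}. The main term $q^n\theta t$ appears on both sides and cancels. What remains is
\begin{equation}\label{eq-det}
\theta\sum_z\big(\bar h_z+1-\E_ye^{h_z(y)}\big)\le(q-1)q^{n-1}J+O(1).
\end{equation}

Inequality \eqref{eq-det} holds for every choice of the vectors $v(\cdot)$ and $b_a$. We now choose them at random, in order of prefix length. Given the vectors of all shorter prefixes, draw the vectors $v(a_1,\dots,a_i)$ independently. Each is drawn from the law of the row $A_i$ conditioned on
\[
A_1=v(a_1),\ \dots,\ A_{i-1}=v(a_1,\dots,a_{i-1}).
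\]
Finally, draw $b_a$ from the law of $b$ conditioned on $A=A_a$.

Each pair $(A_a,b_a)$ has the law of $(A,b)$, so $\E\bar h_z=\E h_z(Az+b)$. For $u<a_i$, the vectors $v(a_1,\dots,a_{i-1},u)$ and $v(a_1,\dots,a_i)$ are conditionally independent samples of the $i$th row given the same previous rows. They are therefore equal with probability $q^{-n}\cE_i(A)$. Hence $\E j_i(a)=a_iq^{-n}\cE_i(A)$, and
\[
\E J=q\theta\cdot q^{-n}\cE(A).
\]
Take expectations in \eqref{eq-det}, divide by $\theta$, and let $d\to\infty$. This proves Lemma~\ref{lem-kakeya}.\qed

\section{Proof of the lower bounds}\label{sec-lower}

All our examples have the form
\[
S=\{(z,y)\in\F_q^k\times\F_q^t:\ y\in S_z\},
\]
where $S_z$ is empty unless we specify it. Write $L(z,y)=A'z+Ty$. The square matrix $T$ is invertible with probability $\prod_{i=1}^t(1-q^{-i})>1/4$. In that event $L$ is surjective and has the same buckets as $(z,y)\mapsto y-Az$, where $A=-T^{-1}A'$ is uniform. The loads of this last map are
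\[
F(b)=\#\{z:\ Az+b\in S_z\}.
\]
So if $F$ is unbalanced with probability $\pi$ over a uniform $A$, then at least a $\pi/4$-fraction of all linear maps, and of all surjective ones, are unbalanced.

\subsection{Products of Kakeya sets}\label{sec-kakeya-example}

We use the standard quadratic Kakeya construction \cite{MT,KLSS} on several blocks of coordinates. Blockwise constructions also underlie the obstruction in \cite{Lund}.

For $\lambda\in\F_q^*$ let $K_\lambda=\{a\lambda+a^2:a\in\F_q\}$. The fibres of the map $a\mapsto a\lambda+a^2$ are the orbits of the involution $a\mapsto-\lambda-a$, which has at most one fixed point. Hence $q/2\le|K_\lambda|\le2q/3$.

Fix $1\le w\le t$, put $k=\lfloor t/w\rfloor$, and choose disjoint sets $I_1,\dots,I_k\subset\{1,\dots,t\}$ of size $w$. With $e_1,\dots,e_k$ the standard basis of $\F_q^k$, define
\[
S_{\lambda e_j}=\{y:\ y_i\in K_\lambda\text{ for all }i\in I_j\}\qquad(\lambda\in\F_q^*,\ 1\le j\le k).
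\]
Given any $A$, set $b_i=A_{ij}^2$ for $i\in I_j$. Then $Az+b\in S_z$ for every $z=\lambda e_j$. So for \emph{every} $A$ there is a bucket of load $R$, where
\begin{equation}\label{eq-kak}
R=(q-1)\lfloor t/w\rfloor\qquad\text{and}\qquad(3/2)^w\le R/\mu\le2^w .
\end{equation}
In particular $R\ln(R/\mu)\ge(q-1)t/5$. This shows that the second hypothesis of Theorem~\ref{thm-tail} has the right order.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-maxload}]
Take $w=\lceil\log_{3/2}(qt)\rceil$, which is at most $t$ if $t\ge C\ln q$ and $C$ is large. Then \eqref{eq-kak} gives $\mu\le1$ and $R=\Omega(qt/\ln(qt))$. Add arbitrary points to $S$ until $|S|=q^t$. The maximum load is at least $R$ with probability at least $1/4$.
\end{proof}

\subsection{Cones}

Let $p$ be the characteristic of $\F_q$ and identify $\F_p$ with $\{0,\dots,p-1\}$. Fix a surjective $\F_p$-linear map $\psi:\F_q\to\F_p$, put $l=\lfloor p/2\rfloor$, and let
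\[
Y=\psi^{-1}(\{0,\dots,l-1\}).
\]
The density of $Y$ in $\F_q$ is $\rho=l/p\in[1/3,1/2]$.

Let $U\subset\F_q^k$ be a set of nonzero, pairwise non-proportional vectors. To \emph{attach $U$ to row $i$} means to set $S_{\lambda u}=\{y:y_i\in\lambda Y\}$ for all $u\in U$ and $\lambda\in\F_q^*$. The contribution of these sets to $F(b)$ depends only on $b_i$. Its average over $b_i$ is $(q-1)\rho|U|$, and at $b_i=0$ it equals
\[
(q-1)\cdot\#\{u\in U:\ A_i\cdot u\in Y\}.
\]

\begin{claim}\label{cla-t}
For every $0<\tau\le1/7$ there is a set with $\mu\ge(q-1)t/(300\tau^2)$ for which $\max_b|F(b)-\mu|\ge\tau\mu$ with probability at least $1/12$.
\end{claim}

\begin{proof}
Let $m=\lfloor(7\tau)^{-2}\rfloor\ge1/(98\tau^2)$ and $k=tm$. Split the standard basis of $\F_q^k$ into $t$ groups of size $m$, and attach the $i$th group to row $i$. Then $\mu=(q-1)\rho tm$, which is as large as claimed.

We can write $F(b)-\mu=\sum_iG_i(b_i)$, where each $G_i$ has average $0$ and $G_i(0)=(q-1)Z_i$. Here $Z_i$ is a centered binomial variable with parameters $m$ and $\rho$. The coordinates $b_i$ can be chosen separately, and $\max G_i-\min G_i\ge|G_i(0)|$. Hence
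\[
\max_b|F(b)-\mu|\ge\frac{q-1}2\,W,\qquad W=\sum_{i=1}^t|Z_i| .
\]
Let $\sigma^2=\E Z_i^2=m\rho(1-\rho)$. Then $\E Z_i^4=3\sigma^4+\sigma^2(1-6\rho(1-\rho))\le3\sigma^4$, so H\"older's inequality gives $\E|Z_i|\ge\sigma/\sqrt3$. Thus $\E W\ge t\sigma/\sqrt3$, while $\E W^2\le t^2\sigma^2$. By the Paley--Zygmund inequality, $W\ge t\sigma/(2\sqrt3)$ with probability at least $1/12$. In that event
\[
\frac{\max_b|F(b)-\mu|}{\mu}\ge\frac{\sigma}{4\sqrt3\,\rho m}\ge\frac1{4\sqrt{3m}}\ge\tau.\qedhere
\]
\end{proof}

The last example is modelled on the grids that are extremal for point--line incidences.

\begin{claim}\label{cla-delta}
For every $0<\tau\le1$ and $0<\delta\le1/6400$ there is a set with $\mu\ge(q-1)/(38400\,\tau^2\delta)$ for which $F(0)\ge(1+\tau)\mu$ with probability more than $4\delta$.
\end{claim}

\begin{proof}
Let $m=\max(1,\lfloor1/(2\tau)\rfloor)\ge1/(4\tau)$. Choose $\nu=p^rh$, with integers $r\ge0$ and $1\le h<p$, such that
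\[
\frac{m}{800\delta}<\nu\le\frac{m}{400\delta}.
\]
Such a $\nu$ is obtained by keeping only the leading base-$p$ digit of $m/(400\delta)$. Note that $\nu\ge8m$. Let
\[
U=\big\{(1,u_1,\dots,u_{r+1}):\ u_1,\dots,u_r\in\F_p,\ u_{r+1}\in\{0,\dots,h-1\}\big\}\subset\F_q^{r+2},
\]
so that $|U|=\nu$. For a uniform $a=(a_0,\dots,a_{r+1})\in\F_q^{r+2}$, let $X=\#\{u\in U:a\cdot u\in Y\}$. The values $a\cdot u$ are uniform and pairwise independent, so $\E X=\rho\nu$ and $\Var X\le\nu/4$.

Put $\eta=\Pr[X=\nu]$. Chebyshev's inequality gives $\eta\le1/\nu$. On the other hand, $X=\nu$ whenever
\[
\psi(a_0)<\frac l2,\qquad\psi(a_1)=\dots=\psi(a_r)=0,\qquad\psi(a_{r+1})<\frac l{2h}.
\]
Therefore $\eta\ge\frac\rho2\cdot p^{-r}\cdot\frac\rho{2h}\ge\frac1{36\nu}$.

Place $m$ copies of $U$ on disjoint sets of coordinates and attach all of them to row $1$. Then
\[
\mu=(q-1)\rho m\nu,\qquad F(0)=(q-1)(X_1+\dots+X_m),
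\]
where the $X_j$ are independent copies of $X$. The claimed bound on $\mu$ follows from the choices of $m$ and $\nu$.

Let $E_j$ be the event that $X_j=\nu$ and $\sum_{j'\ne j}(X_{j'}-\rho\nu)\ge-\nu/4$. By Chebyshev's inequality the second condition fails with probability at most $4m/\nu\le1/2$. So $\Pr[E_j]\ge\eta/2$, and $\Pr[E_j\cap E_{j'}]\le\eta^2$ for $j\ne j'$. Since $m\eta\le1/8$,
\[
\Pr\Big[\bigcup_jE_j\Big]\ge\frac{m\eta}2-\frac{m^2\eta^2}2\ge\frac7{16}\cdot\frac m{36\nu}>4\delta .
\]
Suppose that some $E_j$ occurs. If $m=1$, then $F(0)=(q-1)\nu\ge2\mu$. If $m\ge2$, then $m\le1/(2\tau)$, and $F(0)-\mu\ge(q-1)\nu/4\ge\mu/(2m)\ge\tau\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Assume $\delta\le1/6400$. It suffices to find an example with $\mu=\Omega(q\max(t,1/\delta)/\tau^2)$. If $t\le1/\delta$, use Claim~\ref{cla-delta}. If $t>1/\delta$ and $\tau\le1/7$, use Claim~\ref{cla-t}. If $t>1/\delta$ and $\tau>1/7$, use \eqref{eq-kak} with $w=2$. There $\mu\ge(q-1)\lfloor t/2\rfloor/4$, and every $A$ has a bucket of load at least $9\mu/4$. In all three cases $F$ is unbalanced with probability more than $4\delta$, as required.
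\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMPT} N.~Alon, M.~Dietzfelbinger, P.~B.~Miltersen, E.~Petrank and G.~Tardos. Linear hash functions. \emph{J. ACM} 46 (1999), 667--683.

\bibitem{BP} E.~Bombieri and J.~Pila. The number of integral points on arcs and ovals. \emph{Duke Math. J.} 59 (1989), 337--357.

\bibitem{Bsh} N.~H.~Bshouty. A note on second-order expected maximum-load bounds for binary linear hashing. arXiv:2605.18335, 2026.

\bibitem{DD} M.~Dhar and Z.~Dvir. Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds. \emph{TheoretiCS} 3 (2024), Article 8. arXiv:2204.01665.

\bibitem{DDL} M.~Dhar, Z.~Dvir and B.~Lund. Simple proofs for Furstenberg sets over finite fields. \emph{Discrete Analysis} 2021:22.

\bibitem{DLMNRR} D.~Doron, T.~Leonov, J.~Mosheiff, H.~Navas, N.~Resch and J.~Ribeiro. Discrepancy for random linear codes. arXiv:2606.24471, 2026.

\bibitem{Dvir} Z.~Dvir. On the size of Kakeya sets in finite fields. \emph{J. Amer. Math. Soc.} 22 (2009), 1093--1097.

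\bibitem{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. \emph{SIAM J. Comput.} 42 (2013), 2305--2328.

\bibitem{DW} Z.~Dvir and A.~Wigderson. Kakeya sets, new mergers, and old extractors. \emph{SIAM J. Comput.} 40 (2011), 778--792.

\bibitem{GR} B.~Green and I.~Z.~Ruzsa. On the arithmetic Kakeya conjecture of Katz and Tao. \emph{Period. Math. Hungar.} 78 (2019), 135--151.

\bibitem{HB} D.~R.~Heath-Brown. The density of rational points on curves and surfaces. \emph{Ann. of Math.} 155 (2002), 553--595.

\bibitem{ILL} R.~Impagliazzo, L.~A.~Levin and M.~Luby. Pseudo-random generation from one-way functions. In \emph{Proc. STOC 1989}, 12--24.

\bibitem{JKZ} M.~Jaber, V.~M.~Kumar and D.~Zuckerman. Linear hashing is optimal. In \emph{Proc. STOC 2025}. arXiv:2505.14061.

\bibitem{KLSS} S.~Kopparty, V.~F.~Lev, S.~Saraf and M.~Sudan. Kakeya-type sets in finite vector spaces. \emph{J. Algebraic Combin.} 34 (2011), 337--355.

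\bibitem{KM} V.~M.~Kumar and G.~Mon. List decoding, linear hashing, and Furstenberg over $\F_q$. arXiv:2609.17020, 2026.

\bibitem{Lund} B.~Lund. Two-sided linear hashing and quadratic density bounds for smooth lattice coverings. arXiv:2609.20351, 2026.

\bibitem{MT} G.~Mockenhaupt and T.~Tao. Restriction and Kakeya phenomena for finite fields. \emph{Duke Math. J.} 121 (2004), 35--74.

\end{thebibliography}
\end{document}
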